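\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nielsen realization for profinite surface groups]{Failure of Nielsen realization for profinite surface groups}
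\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Nielsen realization fails for profinite surface groups, even for orientation-preserving actions with torsion-free extension group. In every genus $g\geq 50$ the outer automorphism group has a continuum of conjugacy classes of such subgroups of prime order. For infinitely many $g$ it has finite subgroups that are not even isomorphic to a group of mapping classes. The examples are obtained from actions in large genus by removing handles that exist only in homology.
\end{abstract}

\maketitle

\section{Introduction}

Nielsen asked whether every finite group of mapping classes comes from a group of homeomorphisms. Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ with fundamental group $\pi$, so that $\Out(\pi)$ is the extended mapping class group. A finite subgroup $H$ of $\Out(\pi)$ determines an extension of $H$ by $\pi$, and the problem is to show that this extension acts on the hyperbolic plane. For torsion-free extensions this follows from the work of Eckmann and M\"uller \cite{EM} on Poincar\'e duality groups. The general case is due to Kerckhoff:

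\begin{thm}[\cite{Ke}]\label{kerckhoff}
Every finite subgroup of $\Out(\pi)$ is realized by a group of isometries of a hyperbolic metric on $\Sigma$.
\end{thm}

In particular $\Out(\pi)$ has finitely many conjugacy classes of finite subgroups. The torsion-free case has a pro-$p$ analogue. A torsion-free pro-$p$ group with an open pro-$p$ surface subgroup is a Demushkin group \cite{Se}. If its orientation character is trivial, it is again a pro-$p$ surface group \cite{La}.

We consider the profinite completion $\wh\pi$, which is the \'etale fundamental group of a complex projective curve of genus $g$. Its closed subgroups are studied in \cite{BSZ}; here we are concerned with its finite extensions. Write $\Out^+(\wh\pi)$ for the group of outer automorphisms acting trivially on $H_2(\wh\pi,\wh\bfZ)\cong\wh\bfZ$.

\begin{question}\label{q}
Is every finite subgroup of $\Out^+(\wh\pi)$ conjugate in $\Out(\wh\pi)$ to a group of mapping classes? Is this so at least when the corresponding extension by $\wh\pi$ is torsion-free?
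\end{question}

To our knowledge neither part has been answered before. We show that both answers are negative. Our main result, Theorem \ref{main}, concerns a non-trivial finite group $H$ and an integer $h\geq2$ with $g=1+|H|(h-1)\geq50$. It produces $2^{\aleph_0}$ non-isomorphic torsion-free extensions of $H$ by $\wh\pi$ in each of two cases: if $H$ acts freely on $\Sigma$ preserving the orientation, or if $\dim H^1(H,M)<(h-1)\dim M$ for all simple modules $M$ in all characteristics. The first case disproves finiteness of the number of conjugacy classes in every genus $g\geq 50$ (Corollary \ref{cor1}). The second case does not bound the number of generators of $H$. We deduce in Corollary \ref{cor2} that for large $N$ and $g=60^N+1$ the group $A_5^N$ embeds in $\Out^+(\wh\pi)$ but not in $\Out(\pi)$. The gap between generators and first cohomology for such direct powers goes back to \cite{CGK}.

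For the proof we exhaust $\wh\pi$ by a tower of characteristic quotients whose layers are powers of simple groups, and extend the action of $H$ one layer at a time. At each stage there is a true action on a surface of much larger genus, whose surplus handles can be split off in homology.

In Proposition \ref{solv} we show that over a solvable kernel such handles can be made geometric. This deals with the abelian layers. The argument realizes Eichler transformations by mapping classes, as Looijenga does in \cite{Lo}, and then uses Witt cancellation. The statement is a relative of Dunwoody's theorem \cite{Du} on generating tuples of solvable groups.

For a non-abelian layer we count simple quotients with given lifting invariant by Frobenius' formula, in the manner of \cite{DT} and \cite{Tu}, and extrapolate the count from large genus down to genus $h$. In Lemma \ref{integral} we prove that the extrapolated numbers still satisfy the congruences of a Burnside ring (cf.\ \cite{Dr}). They may be negative, but Lemma \ref{positive} leaves enough room to correct this. The freedom in that correction gives the continuum of examples.

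\section{Notation}

Surfaces are closed, connected, oriented and based. For a finite group $G$, a \emph{$G$-surface} is a surface $X$ with an epimorphism $\theta:\pi_1X\to G$. Isomorphisms are orientation-preserving homeomorphisms compatible with $\theta$. The \emph{class} of $X$ is $\theta_*[X]\in H_2(G,\bfZ)$, and $\wt X$ denotes the associated $G$-cover. For $G_1\leq G$ the quotient $X_{G_1}=\wt X/G_1$ is a $G_1$-surface.

We write $X^{+k}$ for $X$ with $k$ handles added, and call it a \emph{stabilization} of $X$. Homomorphisms on $\pi_1X$ are extended to $\pi_1X^{+k}$ through the map $X^{+k}\to X$ that pinches the handles. We refer to these handles as \emph{trivial}.

\begin{thm}[\cite{Li}, see also \cite{DT} Section 6]\label{stable}
Two $G$-surfaces with the same class have isomorphic stabilizations.
\end{thm}

Let $T$ be a non-abelian finite simple group, viewed inside $\Aut(T)$, and let $\wt T$ be its universal central extension. We use the following consequences of the classification of finite simple groups.
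\begin{enumerate}[(C1)]
\item $\Out(T)$ is solvable, $|\Out(T)|^2\leq|T|$ and $|\wt T|\leq|T|^2$ (see the tables in \cite{At}).
\item $T$ is generated by two elements \cite{AG}. Every group between $T$ and $\Aut(T)$ is generated by three elements \cite{DL}.
\item Every element of $\wt T$ is a product of two commutators \cite{LOST}.
\item If $M$ is a faithful simple $\bfF_pG$-module then $|H^1(G,M)|<|M|$ \cite{AG}.
\end{enumerate}

An \emph{exponential sum} is a function $j\mapsto\sum_ic_i\lambda_i^j$ with finitely many terms and all $\lambda_i>0$. It is determined by its values at the integers $j\geq0$. We may therefore evaluate it at negative integers, and linear identities persist.

\section{Intersection forms and formal handles}

Let $X$ be a $G$-surface and $p$ a prime. Put $R=\bfF_pG$, with the involution $\bar q=q^{-1}$ for $q\in G$, and put
$$V=H_1(\wt X,\bfF_p),\qquad \Lambda=\bfF_p\cdot1+\{r+\bar r:r\in R\}.$$
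The left $R$-module $V$ carries the skew-hermitian form $\lambda(x,y)=\sum_{q\in G}(x\cdot qy)\,q$ and Wall's self-intersection map $\mu:V\to R/\Lambda$ (\cite{Wa} Chapter 5). The latter counts the double points of a curve in $X$ that lifts to a closed curve in $\wt X$, with signs and holonomies. Dividing by $\bfF_p\cdot1$ removes the dependence on the regular homotopy class. One has
$$\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\quad\mu(rx)=r\mu(x)\bar r,\quad\lambda(x,x)=\mu(x)-\overline{\mu(x)},$$
and these identities also show that $\mu$ descends from $\pi_1\wt X$ to $V$.

\begin{definition}
A \emph{hyperbolic pair} is a pair $a,b\in V$ with $\lambda(a,b)=1$ and $\mu(a)=\mu(b)=0$. We say that $X$ has $k$ \emph{formal handles at $p$} if $V$ contains $k$ mutually orthogonal hyperbolic pairs. It has $k$ \emph{formal handles} if this holds for all $p$.
\end{definition}

Such pairs span a free orthogonal summand of $V$. Adding a trivial handle adds a formal handle. Suppose that $X$ has $k$ formal handles. Then it has $k$ formal handles for every quotient of $G$, represented by the same curves. Translating the pairs by coset representatives shows that $X_{G_1}$ has $k[G:G_1]$ formal handles.

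\begin{lemma}\label{lift}
Let $I\subset R$ be a nilpotent ideal with $\bar I=I$. If $V$ contains $k$ pairs that are hyperbolic and mutually orthogonal modulo $I$, then $X$ has $k$ formal handles at $p$.
\end{lemma}

\begin{proof}
The values of $\lambda$ and $\mu$ on these $2k$ elements are recorded by a matrix $B$, where $\lambda=B-B^*$ and $\mu$ is the diagonal. We may alter $B$ by matrices $C+C^*$ and by diagonal matrices over $\Lambda$. So we can take $B=B_0+D$, where $B_0$ is the matrix of $k$ hyperbolic pairs and $D$ has entries in $I$. The substitution $1-D(B_0-B_0^*)^{-1}$ replaces $I$ by $I^2$. Now iterate.
\end{proof}

The quotient of $R$ by its radical is a product of rings with involution $R_M$, one for each pair $\{M,M^*\}$ of simple modules. Put $F=\End_R(M)$ and $d=\dim_FM$. Then $R_M$ is $M_d(F)$, or a product of two copies of $M_d(F)$ interchanged by the involution. By Lemma \ref{lift} it suffices to find hyperbolic pairs in each $V_M=R_M\otimes_RV$.

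Under hermitian Morita equivalence (\cite{Kn} Chapter I), $V_M$ corresponds to a possibly degenerate space $U$. If $M\cong M^*$ then $U$ is an alternating, quadratic or hermitian space over $F$. Otherwise $U=U_1\oplus U_2$ with a pairing $U_1\times U_2\to F$. We call this the \emph{split case}, and measure dimensions in it over $F\times F$. The span of a hyperbolic pair corresponds to an orthogonal sum of $d$ hyperbolic planes. By Witt's theorem hyperbolic planes can be cancelled in all these spaces. The radical will always mean that of the sesquilinear form, while in the quadratic case isotropy refers to the quadratic form.

\begin{lemma}\label{bound}
Let $X$ have genus $\gamma$, and let $c\leq\gamma-1$ be an integer. If $H^1(G,M)$ and $H^1(G,M^*)$ have $F$-dimension less than $cd$, then $V_M$ contains $\gamma-1-c$ orthogonal hyperbolic pairs.
\end{lemma}

\begin{proof}
The map $(M\otimes V)_G\to H_1(X,M)$ has cokernel $H_1(G,M)$, which is dual to $H^1(G,M^*)$. The same holds with $M$ and $M^*$ interchanged. The form on $U$ is the pull-back of the perfect intersection pairing between $H_1(X,M)$ and $H_1(X,M^*)$, and these have dimension at least $(2\gamma-2)d$. Its rank $\rho$ is therefore at least $(2\gamma-2)d-2(cd-1)$. Since $F$ is finite, $U$ contains at least $\rho/2-1\geq(\gamma-1-c)d$ orthogonal hyperbolic planes.
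\end{proof}

\begin{lemma}\label{extend}
Let $L$ be a normal subgroup of a finite group $G'$ that is either a $p'$-group or a product of non-abelian simple groups.
\begin{enumerate}[(a)]
\item If $L$ acts non-trivially on the simple $\bfF_pG'$-module $M$, then $|H^1(G',M)|<|M|$.
\item Let $X$ be a $G'$-surface of genus at least $k+2$. If it has $k$ formal handles at $p$ as a $G'/L$-surface, then it has them as a $G'$-surface.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a $p'$-group the cohomology vanishes. In the other case let $C$ be the kernel of the action on $M$. Some minimal normal subgroup $L_0\leq L$ of $G'$ is not contained in $C$. It centralizes $C$ and $M^{L_0}=0$, so $\Hom_{G'}(C,M)=0$. Hence $H^1(G',M)=H^1(G'/C,M)$, and (C4) applies.

(b) If $L$ acts non-trivially on $M$, use (a) and Lemma \ref{bound} with $c=1$. For the other $M$, note that the homology of the $G'$-cover surjects onto that of the $G'/L$-cover, because $H_1(L,\bfF_p)=0$. Any preimages of the given pairs are hyperbolic and orthogonal in $V_M$.
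\end{proof}

\section{Removing handles over solvable kernels}

\begin{lemma}\label{slide}
Let $(a,b)$ be the hyperbolic pair of the trivial handle of a $G$-surface $X=X_1^{+1}$. Let $a'\in V_M$ satisfy $\lambda(a',b)=1$ and $\mu(a')=0$. Then an automorphism of the $G$-surface $X$ fixes $b$ and takes the image of $a$ in $V_M$ to $a'$.
\end{lemma}

\begin{proof}
View the handle as a tube with meridian $b$ joining two nearby discs $D,D'$ in $X_1$. Then $V=V_1\perp(Ra\oplus Rb)$ with $V_1=H_1(\wt X_1,\bfF_p)$, and $a'$ is the image of some $a+w+rb$ with $w\in V_1$.

Push $D$ around a loop in $X_1\smallsetminus D'$ that has trivial image in $G$ and represents $w$. The lift of this isotopy to $\wt X_1$ returns each lifted disc to itself, so the result extends equivariantly over the tubes. It fixes $b$ and, for a suitable direction of the loop, takes $a$ to $a+w+r'b$ for some $r'$. Since $\mu(a+w+rb)=\mu(w)+\bar r$, the image of $r-r'$ in $R_M$ lies in the image of $\Lambda$.

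For $q\in G$, pushing $D$ produces a simple arc from $D$ to $D'$ with holonomy $q$. The boundary of a neighbourhood of this arc and the two discs has a closed lift of class $\pm(1-q)b$. Its Dehn twist fixes $b$ and adds $\pm(2-q-q^{-1})b$ to any $x$ with $\lambda(x,b)=1$. The twist about the meridian adds $\pm b$. These coefficients generate $\Lambda$ additively.
\end{proof}

\begin{lemma}\label{linear}
Let $\cB\subset U$ be totally isotropic of dimension $d$ and meet the radical trivially. Let $\xi$ be a linear functional on $U$ (on $U_1$ in the split case) with $\xi(\cB)\neq0$. Assume that $U_0=\ker\xi\subset U$ contains $d$ orthogonal hyperbolic planes. Then there are totally isotropic $\cA',\cB'\subset U_0$ such that $\cA'$ is in perfect duality with both $\cB$ and $\cB'$.
\end{lemma}

\begin{proof}
Recall that a totally isotropic subspace meeting the radical trivially is in duality with another totally isotropic subspace. As $U=U_0+\cB$, no non-zero vector of $\cB$ is orthogonal to $U_0$. Choose $\cB_0\subset\cB\cap U_0$ of dimension $d-1$, and a totally isotropic $\cA_0\subset U_0$ in duality with it. Passing to $(\cA_0\oplus\cB_0)^\perp$ and cancelling, we reduce to $d=1$. Let $e$ span $\cB$. It is enough to find an isotropic $u\in U_0$ that pairs non-trivially with $e$ and lies outside the radical of $U_0$. In the split case both components of $u$ must have these two properties.

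In the non-split case write $U_0=\langle v,v'\rangle\perp U'$ with $(v,v')$ hyperbolic. For each $y\in U'$ some vector $v+y+cv'$ is isotropic. So $U_0$ is spanned by isotropic vectors outside its radical, and one of them pairs non-trivially with $e$.

In the split case write $e=(e_1,e_2)$ and $U_0=U_1'\oplus U_2$. Choose $u_1\in U_1'$ pairing non-trivially with $e_2$. The hyperplane $u_1^\perp\subset U_2$ differs from the hyperplane $e_1^\perp$, which contains $e_2$. It is not contained in $(U_1')^\perp$, which has codimension at least two. A vector space is not a union of two proper subspaces, so we can choose $u_2\in u_1^\perp$ outside both.
\end{proof}

\begin{prop}\label{solv}
Let $G'\to G$ be an epimorphism with solvable kernel, and $Z$ a $G$-surface. Suppose that $\theta'$ is a $G'$-structure on $Z^{+k}$ that lifts its $G$-structure and has $k$ formal handles. Then the $G$-structure of $Z$ lifts to a $G'$-structure whose stabilization is isomorphic to $(Z^{+k},\theta')$.
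\end{prop}

\begin{proof}
Formal handles pass to quotients, so we may assume that the kernel is a simple $\bfF_pG$-module $M$. Form $V$ for the $G$-surface $Z^{+k}$. Then $\theta'$ induces a map $V_M\to M$, which corresponds to a functional $\xi$ on $U$. The formal handles for $G'$ show that $\ker\xi$ contains $kd$ orthogonal hyperbolic planes. We argue by induction on $k$, using only this property.

Let $\cA,\cB\subset U$ correspond to $R_Ma$ and $R_Mb$ for the last trivial handle $(a,b)$. By Lemma \ref{slide}, composing $\theta'$ with an automorphism of the $G$-surface allows us to replace $\cA$ by any totally isotropic subspace in duality with $\cB$. The same holds with $\cA$ and $\cB$ interchanged. If $\xi$ does not vanish on $\cA+\cB$, we may assume $\xi(\cB)\neq0$. With the subspaces of Lemma \ref{linear} we pass from $(\cA,\cB)$ to $(\cA',\cB)$ and then to $(\cA',\cB')$.

Now $\theta'$ is trivial on the last handle, and we pinch that handle. By Witt cancellation the kernel of the new functional contains $(k-1)d$ orthogonal hyperbolic planes.
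\end{proof}

Taking $G=1$ we see that for a solvable group formal handles can always be replaced by trivial ones.

\section{Lifting invariants for simple groups}

Fix a non-abelian finite simple group $T$. Put $t=|T|$, $O=\Out(T)$ and $A=\ker(\wt T\to T)=H_2(T,\bfZ)$. Let $Z$ be a surface and $\alpha:\pi_1Z\to O$ a homomorphism. A \emph{lift} is a homomorphism $\psi:\pi_1Z\to\Aut(T)$ over $\alpha$. It is \emph{large} if its image contains $T$. The image of a large lift has trivial centralizer in $\Aut(T)$.

The fibre product $\Aut(T)\times_O\Aut(T)$ equals $T\rtimes\Aut(T)$, with the diagonal as complement. It has the extension $\wt T\rtimes\Aut(T)$ by $A$. For two lifts $\psi,\psi'$ let
$$\delta(\psi,\psi')\in H^2(Z,A)$$
be the pull-back of the class of this extension by $(\psi,\psi')$. It commutes with passage to covers and to stabilizations, and stabilization does not change $H^2(Z,A)$. It vanishes if $\psi$ and $\psi'$ are $T$-conjugate. Moreover
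$$\delta(\psi,\psi'')=\delta(\psi,\psi')+\delta(\psi',\psi'').$$
Indeed, the difference of the two sides comes from a class on the triple fibre product $T^2\rtimes\Aut(T)$. That class vanishes on the perfect group $T^2$ and on its complement, so it is zero.

We say that two lifts, defined on stabilizations of $Z$, have the same \emph{label} if $\delta$ vanishes on the larger of the two surfaces. There are finitely many labels.

\begin{lemma}\label{count}
Fix a label $\ell$, and let $c(i)$ be the number of large lifts on $Z^{+i}$ with label $\ell$.
\begin{enumerate}[(a)]
\item The function $c(i)$, $i\geq0$, is an exponential sum.
\item If $Z$ has genus $\gamma\geq11$ then $t^{2\gamma-22}\leq c(0)\leq t^{2\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make $\delta$ explicit. Let $\psi_1$ be a lift on a stabilization $Z'$ of $Z$, and add $i$ further handles with generators $a_s,b_s$. To each standard generator $x$ assign a value $\psi(x)=u_x\psi_1(x)$ with $u_x\in T$, and choose preimages $\tilde u_x\in\wt T$. At the elements $(\tilde u_x,\psi_1(x))$ the surface relator takes the value
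\begin{equation}\label{relator}
w\prod_{s=1}^i[\tilde u_{a_s},\tilde u_{b_s}]\in\wt T,
\end{equation}
where $w$ depends only on the choices made on $Z'$. The assignment $\psi$ is a lift with the label of $\psi_1$ exactly when \eqref{relator} lies in the kernel of $A\to H_0(Z,A)\cong H^2(Z,A)$.

By \eqref{relator} and (C3), the label $\ell$ is represented by a lift $\psi_1$ on $Z$ with two auxiliary handles, disjoint from all the others. We use this $\psi_1$, and let $\psi$ be trivial on the auxiliary handles.

(a) By inclusion-exclusion it suffices to count the lifts of label $\ell$ with image in a given subgroup $E\leq\Aut(T)$. Put $L=E\cap T$, with preimage $\wt L$ in $\wt T$. By \eqref{relator} this number is a fixed linear function of $z^i$, where
$$z=\sum_{u,v\in L}[\tilde u,\tilde v]\in\bfC\wt L.$$
By Frobenius' formula $z$ acts on an irreducible representation of degree $n$ as the positive scalar $(|L|/n)^2$. This proves (a).

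(b) The upper bound is clear. The image $S$ of $\alpha$ is solvable and generated by three elements, so Lemma \ref{bound} applies to the $S$-surface $Z$ with $c=4$. By Proposition \ref{solv} we have $Z\cong Z_0^{+(\gamma-5)}$ as an $S$-surface. Choose any values over $\alpha$ on the generators of $Z_0$. On two handles take the values $(u,1)$ and $(v,1)$, where $u,v$ generate $T$. Use two more handles to cancel $w$ in \eqref{relator}. On $2n$ of the remaining ones, with $n=\lfloor(\gamma-9)/2\rfloor$, take any values whose commutators multiply to $1$ in $\wt T$, and let $\psi$ be trivial on a leftover handle. By the Cauchy--Schwarz inequality there are at least $t^{4n}/|\wt T|\geq t^{2\gamma-22}$ choices.
\end{proof}

\section{Counting simple quotients}\label{s6}

From now on $H$ is a non-trivial finite group, $h\geq2$, and $\Sigma$ has genus $g=1+|H|(h-1)\geq50$. Choose a sequence $T_0,T_1,\dots$ in which every finite simple group, cyclic or not, occurs infinitely often. Put $N_0=\pi$, and let $N_{n+1}$ be the intersection of the kernels of all epimorphisms $N_n\to T_n$. The images of the $N_n$ in a finite quotient of $\pi$ eventually become trivial, so $\wh\pi=\varprojlim\pi/N_n$.

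\begin{definition}
A \emph{model of level $n$} consists of
\begin{enumerate}
\item a finite group $G$ with normal subgroup $Q=\pi/N_n$ and quotient $H$;
\item a $G$-surface $X$ of genus $h+k$ with $k$ formal handles, for some $k\geq0$;
\item an isomorphism of $Q$-surfaces $X_Q\cong\Sigma^{+k|H|}$.
\end{enumerate}
\end{definition}

Stabilizing $X$ gives another model. In this section we fix a model of level $n$ and assume that $T=T_n$ is non-abelian. Put $W=G\times O$ and $W_0=Q\times O$.

A subgroup $K\leq W$ with $K\cap O=1$ is the graph of a homomorphism $\alpha_K:G_K\to O$ on a subgroup $G_K\leq G$. Write $X_K$ for $X_{G_K}$. A \emph{type} is a pair $x=(K_x,\ell)$, where $K=K_x$ is such a subgroup and $\ell$ is a label of lifts of $\alpha_K$ on the surfaces $(X^{+j})_K$. For $P\leq W$ let $x|P$ be the type obtained by restricting lifts to $K_x\cap P$. Write $x\leq y$ if $K_x\leq K_y$ and $y|K_x=x$. The group $W$ acts on $T$-conjugacy classes of lifts, by conjugation in source and target, and hence on types. The stabilizer $W_x$ contains $K_x$ as a normal subgroup.

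Let $\Omega_j$ be the $W$-set of epimorphisms $\ker(\pi_1X^{+j}\to G)\to T$ up to $T$-conjugacy. The group $O$ acts freely on it. An epimorphism whose class is fixed by $K$ extends uniquely to a lift of $\alpha_K$. This identifies the fixed points of $K$ with the classes of large lifts of $\alpha_K$ that do not factor through $G_K$. So each point has a type $x$, consisting of its stabilizer and its label, and we call $x|P$ its \emph{$P$-type}. An orbit is said to have the type of any of its points.

The epimorphisms $N_n\to T$ form a $W_0$-stable subset $\Omega_\Sigma\subset\Omega_j$. We want to replace it by a $W$-stable one. A $W_0$-stable subset of $\Omega_j$ defines a finite quotient of $\pi_1Y$ lying over $Q$, where $Y=(X^{+j})_Q$, by intersecting the kernels of its elements. For $\Omega_\Sigma$ this quotient is $\pi/N_{n+1}$.

\begin{lemma}\label{match}
Suppose that two $W_0$-stable subsets of $\Omega_j$ have the same number of $W_0$-orbits of each $W_0$-type. Then the two quotients are isomorphic over $Q$, by an isomorphism that matches the classes of $Y$.
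\end{lemma}

\begin{proof}
Choose orbit representatives with equal $W_0$-types $(K_i,\ell_i)$, and let $\psi_i,\psi_i'$ be the corresponding lifts. Put $m_i=[Q:G_{K_i}]$. After a choice of coset representatives, $\alpha_{K_i}$ induces a map $Q\to O\wr\Sym(m_i)$. Let $E_i$ be the pull-back of $\Aut(T)\wr\Sym(m_i)$ along it. It is an extension of $Q$ by $T^{m_i}$, and $\psi_i,\psi_i'$ induce maps $\Psi_i,\Psi_i':\pi_1Y\to E_i$. Both families map $\pi_1Y$ onto the fibre product $E$ of the $E_i$ over $Q$, because their components in $\prod T^{m_i}$ have pairwise distinct kernels. So both quotients are $E$.

To compare the classes we change one coordinate at a time. Let $\beta:\pi_1Y\to E$ have $i$-th coordinate $\Psi_i'$, put $m=m_i$, and consider
$$(\Psi_i,\beta):\pi_1Y\to E_i\times_QE=T^m\rtimes E.$$
Since $T^m$ is perfect, $H_2(T^m\rtimes E,\bfZ)=H_2(E,\bfZ)\oplus(A^m)_E$. The second projection is evaluation of the class of the extension $\wt T^m\rtimes E$. By Shapiro's lemma the pull-back of this class to $H^2(Y,A^m)$ is $\delta(\psi_i,\psi_i')=0$. Hence $(\Psi_i,\beta)$ and $(\Psi_i',\beta)$ send $[Y]$ to the same class. Now apply the map $E_i\times_QE\to E$ that substitutes the first factor for the $i$-th coordinate.
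\end{proof}

For a type $y$ with $K_y\leq W_0$ let $n_y$ be the number of $W_0$-orbits in $\Omega_\Sigma$ of $W_0$-type $y$.

\begin{lemma}\label{positive}
Either $n_y\geq2|H|^2$, or $n_y=0$ and $T\cong T_i$ for some $i<n$.
\end{lemma}

\begin{proof}
Put $K=K_y$ and let $\pi_K\leq\pi$ be the preimage of $G_K$. Let $m$ be its index and $\gamma=1+m(g-1)$ its genus. Call a large lift of $\alpha_K$ on $\pi_K$ \emph{maximal} if it does not extend to a homomorphism from a larger subgroup of $\pi$ to $\Aut(T)$. The orbits in question come from the maximal lifts with the label of $y$ that do not kill $N_n$. Each orbit accounts for at most $t[W_0:K]\leq mt^{3/2}$ lifts.

There are fewer than $m$ groups generated by $\pi_K$ and one further element, and each has genus at most $(\gamma+1)/2$. So at most $mt^{3(\gamma+1)/2}$ large lifts fail to be maximal.

Let $C$ be the largest normal subgroup of $\pi$ inside $\ker(\pi_K\to O)$. Then $\pi/C$ embeds in $O\wr\Sym(m)$. As $O$ is solvable, a chief series of $\pi_K/C$ has at most $m^2$ non-abelian factors. A large lift killing $C$ is the conjugation action on one of these factors, identified with $T$. There are thus at most $m^2t^{3/2}$ such lifts.

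Suppose that some maximal lift $\psi$ kills $N_n$ but not $C$. Choose $i<n$ such that $\psi$ kills $C\cap N_{i+1}$ but not $C\cap N_i$. Then $\psi$ maps the image of $C\cap N_i$ in $N_i/N_{i+1}$ onto $T$. This image is a normal subgroup of a power of $T_i$. It follows that $T_i\cong T$ and that $\psi$ is the conjugation action of $\pi_K$ on a simple factor of $N_i/N_{i+1}$. By maximality $\pi_K$ is the normalizer of this factor. So $\pi_K$ contains $N_i$, and $\alpha_K$ is trivial on $N_i$. Every large lift then maps $N_i$ to $1$ or onto $T$, and therefore kills $N_{i+1}$. In this case $n_y=0$.

If there is no such $\psi$, Lemma \ref{count}(b) gives
$$mt^{3/2}n_y\geq t^{2\gamma-22}-mt^{3(\gamma+1)/2}-m^2t^{3/2}.$$
Here $t\geq60$, $\gamma\geq50$ and $m,|H|<\gamma$. Since $t^{(\gamma-47)/2}\geq2\gamma$, the right side is at least $\gamma t^{3(\gamma+1)/2}-\gamma^2t^{3/2}\geq2\gamma^3t^{3/2}$.
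\end{proof}

Let $f_x(j)$ be the number of points of $\Omega_j$ of type $\geq x$, and $e_x(j)$ the number of type exactly $x$. For $K_x\leq P\leq W$ let $e^P_x(j)$ be the number of $P$-type $x$. Then
\begin{equation}\label{mobius}
f_x=\sum_{y\geq x,\ K_y\leq P}e_y^P,\qquad e_x^P=\sum_{y|P=x}e_y.
\end{equation}
The number $tf_x(j)$ counts the large lifts on $(X^{+j})_{K_x}$ with the label of $x$, less those factoring through $G_{K_x}$. The subtracted term does not depend on $j$. By Lemma \ref{count}(a) and M\"obius inversion, all these functions are exponential sums. We evaluate them at $j=-k$, which corresponds to genus $h$, although there may be no $G$-surface of that genus.

\begin{lemma}\label{integral}
For every type $x$ the number $\nu_x=e_x(-k)/[W_x:K_x]$ is an integer.
\end{lemma}

\begin{proof}
Put $K=K_x$. Let $p$ be a prime and $P/K$ a Sylow $p$-subgroup of $W_x/K$. We first show that $e^P_x(-k)$ is an integer divisible by $[P:K]$.

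Let $G_P$ be the projection of $P$ to $G$. By (C1) the group $S=G_P/\ker\alpha_K$ is solvable. The $S$-surface $X_{G_P}$ has $k[G:G_P]$ formal handles, so by Proposition \ref{solv} it has the form $Z^{+k[G:G_P]}$. For $y\geq x$ with $K_y\leq P$, the map $\alpha_{K_y}$ factors through a subgroup of $S$. The surface $(X^{+j})_{K_y}$ is obtained from the corresponding cover of $Z$ by adding $(k+j)[G:G_{K_y}]$ trivial handles. By Lemma \ref{count}(a), therefore, $f_y(-k)$ is the number of classes of large lifts with the label of $y$ that come from this cover of $Z$, less the number that factor through $G_{K_y}$.

Let $\Xi$ and $\Xi'$ be these two sets of classes for $y=x$. The group $P/K$ acts on both. A class fixed by a subgroup $K'$ between $K$ and $P$ extends uniquely to a class of lifts of $\alpha_{K'}$ of the same kind. This follows, as does $K'\cap O=1$, from the triviality of the centralizer of a large lift. Conversely a large lift of $\alpha_{K'}$ stays large on restriction to $K$, because $K'/K$ is solvable. Inverting the first equation in \eqref{mobius}, we find that $e_x^P(-k)$ is the number of points of $\Xi$ with trivial stabilizer in $P/K$, less the same number for $\Xi'$. Both are divisible by $[P:K]$.

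We now use descending induction on $|K|$ and the second equation in \eqref{mobius}. The group $P$ permutes the types $y\neq x$ with $y|P=x$, and for these $|K_y|>|K|$. The group $(P\cap W_y)/K$ embeds in $W_y/K_y$, so by induction its order divides $e_y(-k)$. The $P$-orbit of $y$ therefore contributes a multiple of $[P:K]$. Hence $[P:K]$ divides $e_x(-k)$, and $p$ was arbitrary.
\end{proof}

\begin{prop}\label{nonab}
For large $j$ there is a $W$-stable subset $\Omega'\subset\Omega_j$ with the same number of $W_0$-orbits of each $W_0$-type as $\Omega_\Sigma$. If $T\not\cong T_i$ for all $i<n$, there are two such subsets with different numbers of points fixed by $G\times1$.
\end{prop}

\begin{proof}
Let $y$ be a type with $K_y\leq W_0$. Condition (3) for a model and Lemma \ref{count}(a) show that $f_y(-k)$ is the number of points of $\Omega_\Sigma$ of type $\geq y$. By \eqref{mobius}, $e_y^{W_0}(-k)$ is the number of its points of $W_0$-type $y$. In particular $n_y$ depends only on the $W$-conjugacy class of $y$.

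Let $x$ be a type with $x|W_0=y$. A $W$-orbit of type $x$ contains exactly $s_x=[W_0W_y:W_0K_x]$ orbits under $W_0$ of $W_0$-type $y$, and equally many for each $W$-conjugate of $y$. Counting $W_0$-orbits in $\Omega_j$ and putting $j=-k$ gives
$$n_y=\sum_xs_x\nu_x,$$
where $x$ runs over these types up to $W$-conjugacy. The $\nu_x$ are integers by Lemma \ref{integral}. The type $x=y$ occurs in the sum, and each $s_x$ divides $s_y$, which divides $|H|$.

We claim that the $\nu_x$ can be replaced by non-negative integers $\nu'_x$ with the same sum. This is clear if $n_y=0$. Otherwise, for each value $s<s_y$ taken by the $s_x$, collect the terms with $s_x=s$ into one and reduce its coefficient to lie in $[0,s_y/s)$. These terms now add up to less than $|H|^2$. The rest of $n_y$ is a multiple of $s_y$, and is positive by Lemma \ref{positive}. We assign it to $x=y$.

By Lemma \ref{count}(b), $f_x(j)$ grows like $t^{2j[G:G_{K_x}]}$. This is faster than the growth for any strictly larger type, so $e_x(j)\to\infty$ for every $x$. For large $j$ we can therefore choose $\nu'_x$ orbits of each type $x$. Let $\Omega'$ be their union, taken over all conjugacy classes of $y$.

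For the last statement take $y=(Q\times1,\ell)$ and $x=(G\times1,\ell)$, where $\ell$ is the label of the trivial homomorphism. Then $s_y=|H|$ and $s_x=1$. By Lemma \ref{positive} we have $n_y\neq0$, so $\nu'_y>0$. We may exchange one orbit of type $y$ for $|H|$ orbits of type $x$.
\end{proof}

\section{Construction of finite extensions of profinite surface groups}

\begin{thm}\label{main}
Let $H$ be a non-trivial finite group and $h\geq2$, and let $\pi$ be the surface group of genus $g=1+|H|(h-1)\geq50$. Assume one of the following:
\begin{enumerate}[(i)]
\item $H$ is a quotient of the surface group of genus $h$;
\item $\dim H^1(H,M)<(h-1)\dim M$ for every prime $p$ and every simple $\bfF_pH$-module $M$.
\end{enumerate}
Then there are $2^{\aleph_0}$ pairwise non-isomorphic torsion-free profinite groups $\Gamma$ with an exact sequence
$$1\to\wh\pi\to\Gamma\to H\to1$$
whose outer action embeds $H$ in $\Out^+(\wh\pi)$.
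\end{thm}

\begin{proof}
There is a model of level $0$ with $G=H$. In case (i) take $k=0$. In case (ii) take any $H$-surface of genus at least $h$ and apply Lemma \ref{bound} with $c=h-1$.

Given a model $(G,X)$ of level $n$, we construct one of level $n+1$ with group $G'$, together with a map $G'\to G$ over $H$ that restricts to the natural map $\pi/N_{n+1}\to\pi/N_n$. In both cases below $G'$ is a quotient of $\pi_1X$ lying over $G$, and $Q'$ denotes the preimage of $Q$ in it.

\emph{Suppose that $T_n=\bfZ/p$.} Let $N=\pi_1\wt X$, and let $\cH\subset V=H_1(N,\bfF_p)$ be the submodule generated by $k$ orthogonal hyperbolic pairs. Let $N'$ be the preimage of $\cH$ in $N$, and put $G'=\pi_1X/N'$. The pairs lift to $H_1(N',\bfF_p)$, and the kernel of $\bfF_pG'\to\bfF_pG$ is nilpotent. By Lemma \ref{lift} the $G'$-surface $X$ has $k$ formal handles at $p$. It has them at the other primes by Lemma \ref{extend}.

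Thus $X_{Q'}$ has $k|H|$ formal handles. By Proposition \ref{solv} the map $\pi\to Q$ lifts to an epimorphism $\pi\to Q'$ with $X_{Q'}\cong\Sigma^{+k|H|}$. It maps $N_n$ onto $V/\cH$, and
$$\dim V/\cH=2+|G|(2h-2)=2+|Q|(2g-2)=\dim N_n/N_{n+1}.$$
So it identifies $Q'$ with $\pi/N_{n+1}$.

\emph{Suppose that $T_n$ is non-abelian.} Choose $\Omega'$ as in Proposition \ref{nonab} and replace $X$ by $X^{+j}$. Since $\Omega'$ is $W$-stable, it defines a quotient $G'$ of $\pi_1X$, and the kernel of $G'\to G$ is a power of $T_n$. By Lemma \ref{extend} the formal handles persist. By Lemma \ref{match} there is an isomorphism $Q'\cong\pi/N_{n+1}$ over $Q$ under which $X_{Q'}$ and $\Sigma$ have the same class. By Theorem \ref{stable}, condition (3) holds after stabilizing $X$ further.

Let $G_n$ be the groups obtained in this way and put $\Gamma=\varprojlim G_n$. This is an extension of $H$ by $\wh\pi$. The class of $\Sigma$ in $H_2(\pi/N_n,\bfZ)$ is that of the $H$-cover $X_Q$ of $X$, so it is $H$-invariant. In the limit, $H$ acts trivially on $H_2(\wh\pi,\wh\bfZ)$.

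Next we show that $\Gamma$ is torsion-free. Suppose that it has a subgroup of prime order $p$. Choose $n$ such that $T_n=\bfZ/p$ and the image $C$ of this subgroup in $G=G_n$ is non-trivial. The map $\pi_1X_C\to C$ lifts to $\bfZ/p^2$, because $H_1(X_C,\bfZ)$ is free. Hence the extension of $C$ by $V$ defined by $\pi_1X_C$ does not split. Since $\cH$ is a free summand of $V$, the induced extension by $V/\cH$ does not split either. But this is the preimage of $C$ in $G_{n+1}$, which is a contradiction.

The centre of $\wh\pi$ is trivial \cite{An}. Its centralizer in $\Gamma$ is therefore finite, hence trivial. So $H$ embeds in $\Out^+(\wh\pi)$.

Finally, suppose that the non-abelian group $T=T_n$ occurs for the first time. Proposition \ref{nonab} then offers two choices of $G_{n+1}$. Their numbers of normal subgroups with quotient $T$ differ, since those not coming from $G_n$ correspond to the $O$-orbits in $\Omega'$ fixed pointwise by $G_n\times1$. An epimorphism $\Gamma\to T$ maps $N_n$ to $1$ or onto $T$, so it factors through $G_{n+1}$. The two choices therefore lead to non-isomorphic groups $\Gamma$, whatever is done later. There are infinitely many such $n$, so we obtain $2^{\aleph_0}$ isomorphism classes.
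\end{proof}

\section{Nielsen realization}

Since $\wh\pi$ has trivial centre, each group $\Gamma$ in Theorem \ref{main} is the preimage of $H$ in $\Aut(\wh\pi)$. Conjugate subgroups of $\Out(\wh\pi)$ thus have isomorphic extensions. Taking $H=\bfZ/p$ and $h=1+(g-1)/p$ in case (i), we obtain the negative answer to both parts of Question \ref{q}.

\begin{cor}\label{cor1}
Let $g\geq50$ and let $p$ be a prime dividing $g-1$. Then $\Out^+(\wh\pi)$ contains $2^{\aleph_0}$ subgroups of order $p$ that have torsion-free extensions and are pairwise non-conjugate in $\Out(\wh\pi)$. Only finitely many of them are conjugate to groups of mapping classes. In particular, a torsion-free profinite group containing $\wh\pi$ as an open normal subgroup need not be the completion of a surface group.
\end{cor}

Case (ii) shows that even the isomorphism types of the finite subgroups are new.

\begin{cor}\label{cor2}
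Let $N>60^8$ and $g=60^N+1$. Then $A_5^N$ embeds in $\Out^+(\wh\pi)$, with torsion-free extension, but it is not isomorphic to a subgroup of $\Out(\pi)$.
\end{cor}

\begin{proof}
The group $H=A_5^N$ is perfect, so by Lemma \ref{extend}(a) it satisfies (ii) with $h=2$. Suppose that it embeds in $\Out(\pi)$. By Theorem \ref{kerckhoff} it acts faithfully on $\Sigma$, and being perfect it preserves the orientation. Let the quotient have genus $h'$ and $r$ branch points, of orders $e_i$. As $2g-2=2|H|$, the Riemann--Hurwitz formula reads
$$2h'-2+\sum_{i=1}^r(1-1/e_i)=2.$$
So $H$ is generated by $2h'+r\leq8$ elements. It then has at most $60^8$ homomorphisms to $A_5$, whereas it has $N$ projections.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The hypothesis $g\geq50$ enters only in Lemma \ref{positive}. We make no claim for smaller genus.
\item We do not know whether any of these subgroups lie in the closure of the mapping class group in $\Out(\wh\pi)$.
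\end{enumerate}
\end{rem}

\end{document}
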